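\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\ah}{\mathfrak a}
\newcommand{\ce}{\mathfrak c}
\newcommand{\me}{\mathfrak m}
\newcommand{\es}{\mathfrak s}
\newcommand{\te}{\mathfrak t}
\newcommand{\ut}{\mathfrak u}
\newcommand{\eb}{\mathbf e}
\newcommand{\hb}{\mathbf h}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\lime}{\lim\nolimits_{\eb}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\hfill{\scriptsize Claude. Autonomous unpublished manuscript}
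\medskip

\noindent{\Large\bf A short proof of the finiteness theorems\\[.5ex]
for nilpotent pairs and their characteristics}

\section*{Introduction}

Nilpotent pairs in a semisimple Lie algebra $\g$ first appeared in the work
of V.\,Ginzburg \cite{Gi}. He showed that the principal pairs fall into
finitely many orbits of the adjoint group $G$, whereas arbitrary nilpotent
pairs occur in continuous families. D.\,Panyushev \cite{Pa} then found out how
much of Dynkin's theory survives in general. He attached to each nilpotent
pair $\eb$ a characteristic $\hb$, which has rational eigenvalues and is
unique up to the action of the unipotent radical of $Z_G(\eb)$
\cite[1.4]{Pa}, and he singled out the class of wonderful pairs. His main
result \cite[1.6, 2.9, 2.10]{Pa} is this:
\begin{quote}\sl
The characteristics of nilpotent pairs form finitely many $G$-orbits. Two
wonderful pairs sharing a characteristic $\hb$ are conjugate under $Z_G(\hb)$.
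Hence the wonderful pairs form finitely many $G$-orbits.
\end{quote}
This note gives a simpler proof of all these statements, in the same
generality. No earlier result on nilpotent pairs is used. The later papers
\cite{EP} and \cite{Yu} quote results of \cite{Pa}, and I know of no previous
proof besides the original one.

Section 1 deals with characteristics. In \cite{Pa}, their finiteness is
obtained by induction on $\dim\g+\rk\g$, using a specially chosen set of simple
roots and two kinds of reduction to smaller subalgebras. We observe instead
that each $h_i$ is the only solution of a linear system taken from a finite
list (\ref{finite}). This also gives rationality. The underlying idea, that a
characteristic can be recovered from a set of weights, is familiar from
Hesselink's stratification of the null-cone \cite{He},\,\cite{Po}. Existence
and uniqueness (\ref{exist}) are proved by a variant of the argument in
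\cite[1.4]{Pa}, which goes back to \cite[\S2]{Vi} and \cite[sect.\,1]{Gi}.

Section 2 deals with wonderful pairs. The last step, which consists in taking
a dense orbit twice (\ref{conj}), is Panyushev's. He arrives at it through
one-sided limits, a formula for iterating them, and four auxiliary statements
\cite[2.1, 2.3, 2.6--2.8]{Pa}. We keep only the dimension count behind
\cite[2.7]{Pa} and replace the rest with one chain of inequalities
(\ref{chain}).

Section 3 is a complement and plays no part in the proof of the main result.
It contains a numerical test for being wonderful (\ref{test}), from which
Ginzburg's theorem on principal pairs follows. The estimates for numerical
labels in \cite[1.7]{Pa} are not needed here and will not be discussed.

We work over an algebraically closed field $\Bbbk$ of characteristic $0$ and
follow the notation of \cite{Pa}. Thus $\z_\g(\cdot)$ and $Z_G(\cdot)$ are
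centralizers, $g{\cdot}x=(\mathrm{Ad}\,g)x$, and $\perp$ refers to the Killing
form. An algebraic group $A$ has Lie algebra $\ah$, identity component $A^o$,
and unipotent radical $A^{nil}$. We put $\PP=\{0,1,2,\dots\}$ and
$\NN=\{1,2,\dots\}$. Statements from \cite{Gi} and \cite{Pa} are cited as they
stand in the preprint versions.

\section{Characteristics and their number}

\begin{dfn}
A pair $\eb=(e_1,e_2)$ of commuting elements of $\g$ is {\it nilpotent\/} if
its $G$-orbit contains $(t_1e_1,t_2e_2)$ for all $t_1,t_2\in\Bbbk^*$.
A {\it characteristic\/} of $\eb$ is a pair $\hb=(h_1,h_2)$ of commuting
semisimple elements of $\g$ such that
\begin{equation}\label{rel}
[h_i,e_j]=\delta_{ij}e_j\quad\text{and}\quad h_i\perp\z_\g(\eb)
\qquad(i,j\in\{1,2\}).
\end{equation}
\end{dfn}

We shall need two textbook facts about a closed subgroup $A\subset G$.
\begin{itemize}
\item[(A)] The maximal tori of $A$ are conjugate, and a homomorphism of $A$
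onto a torus remains surjective on each of them. Any set of commuting
semisimple elements of $\ah$ lies in the Lie algebra of a maximal torus of $A$.
(See \cite[\S11]{Bo} and \cite[ch.\,3]{OV}.)
\item[(B)] $\ah\cap\ah^\perp=\ah^{nil}$. In particular, the Killing form is
non-degenerate on the Lie algebra of a torus. (The ideal $\ah^{nil}$ kills the
composition factors of the $A$-module $\g$, so it is orthogonal to $\ah$. On
the Lie algebra of a reductive Levi subgroup the form is non-degenerate
\cite[ch.\,4, \S1.1]{OV}.)
\end{itemize}

\begin{thm}\label{exist}
Every nilpotent pair $\eb$ has a characteristic, and any two characteristics
of $\eb$ are conjugate under $U=Z_G(\eb)^{nil}$.
\end{thm}

\begin{proof}
Write $\z=\z_\g(\eb)$. Let $S$ be a maximal torus of the group
$N=\{g\in G\mid g{\cdot}e_j\in\Bbbk e_j,\ j=1,2\}$.

1. The group $N$ rescales the nonzero members of $\eb$ by arbitrary independent
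factors. By (A), so does $S$. Hence there are $h_1,h_2\in\es$ with
$[h_i,e_j]=\delta_{ij}e_j$. By (B), the form is non-degenerate on $\es\cap\z$.
Subtracting from $h_i$ its orthogonal projection to this subspace, we may
assume that $h_i\perp\es\cap\z$.

Let us check that $h_i\perp\z$. The space $\z$ is a sum of weight spaces of
$S$, and those of nonzero weight are orthogonal to $\es$. If $x\in\z$ has
weight zero, then its Jordan components $x_s,x_n$ lie in $\z$ and commute with
$\es$. Since $S$ is maximal, $x_s\in\es\cap\z$, so that $h_i\perp x_s$. Since
$\ad h_i\circ\ad x_n$ is nilpotent, $h_i\perp x_n$. Thus $\hb$ is a
characteristic.

2. For any other characteristic $\hb'$, we have
$h_i'-h_i\in\z\cap\z^\perp=\ut$. So $h'_1,h'_2$ lie in the Lie algebra
$\es\oplus\ut$ of the group $S\ltimes U$. By (A), some $u\in U$ takes both of
them into $\es$. As $U$ acts trivially on $(\es\oplus\ut)/\ut$, we get
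$u{\cdot}h'_i-h_i\in\es\cap\ut=0$.
\end{proof}

Fix a Cartan subalgebra $\te\subset\g$, with root system $\Delta$. By (A), each
characteristic is conjugate to one in $\te\times\te$. For
$\hb\in\te\times\te$, put
\[
\Delta_1=\{\alpha\in\Delta\mid \alpha(h_1)=1,\ \alpha(h_2)=0\},\quad
\Delta_2=\{\alpha\in\Delta\mid \alpha(h_1)=0,\ \alpha(h_2)=1\}.
\]

\begin{thm}\label{finite}
A characteristic $\hb\in\te\times\te$ is determined by the sets
$\Delta_1,\Delta_2$, and $\ad h_1$, $\ad h_2$ have rational eigenvalues.
In particular, the characteristics of all nilpotent pairs in $\g$ form finitely
many $G$-orbits.
\end{thm}

\begin{proof}
Let $\ce\subset\te$ be the common kernel of the roots in
$\Delta_1\cup\Delta_2$. If $\hb$ is a characteristic of $\eb$, then $e_j$ is a
sum of root vectors with roots in $\Delta_j$. Hence $\ce\subset\z_\g(\eb)$, and
$h_i$ solves the following linear system in $x\in\te$:
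\begin{equation}\label{system}
x\perp\ce,\qquad \alpha(x)=\delta_{ij}\quad(\alpha\in\Delta_j,\ j=1,2).
\end{equation}
This system depends only on $\Delta_1$ and $\Delta_2$. Two solutions differ by
an element of $\ce\cap\ce^\perp$, which is zero by (B). In a basis of simple
coroots the system has rational coefficients, so its only solution is rational.
\end{proof}

\section{Conjugacy of wonderful pairs}

Let $\eb$ be a nilpotent pair with characteristic $\hb$. Put $E_i=\ad e_i$ and
\[
\g_{p,q}=\{x\in\g\mid [h_1,x]=px,\ [h_2,x]=qx\},\qquad
\h=\g_{0,0}=\z_\g(\hb).
\]
The operators $E_1,E_2$ commute and have degrees $(1,0)$, $(0,1)$. For a
bi-graded subspace $M\subset\g$, a set in place of an index means summation
over that set. For example, $M_{\PP,0}=\bigoplus_{p\in\PP}M_{p,0}$. The limit
of $\h$, a double version of a construction of R.\,Brylinski \cite{Br}, is
\[
\lime\h=\sum_{i,j\in\PP}E_1^iE_2^j\,\h(i,j),\quad\text{where}\quad
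\h(i,j)=\h\cap\Ker E_1^{i+1}\cap\Ker E_2^{j+1}.
\]
It is clearly contained in $\z_\g(\eb)_{\PP,\PP}$.

\begin{dfn}[{\cite[2.4]{Pa}}]
The pair $\eb$ is {\it wonderful\/} if $\lime\h=\z_\g(\eb)_{\PP,\PP}$.
\end{dfn}

By Theorem \ref{exist}, the choice of $\hb$ does not matter here.

\begin{prop}\label{onto}
Put $\me=\z_\g(e_1)$. For every nilpotent pair,
\begin{equation}\label{chain}
\dim\lime\h\ \le\ \dim\h\ \le\ \dim\me_{\PP,0}\ \le\
\dim\z_\g(\eb)_{\PP,\PP}.
\end{equation}
If $\eb$ is wonderful, then $[\h,e_1]=\g_{1,0}$ and
$[\me_{0,0},e_2]=\me_{0,1}$.
\end{prop}

\begin{proof}
1. Any two flags in a finite-dimensional space have a common adapted basis.
Hence $\h$ has a basis such that each $\h(i,j)$ is spanned by a part of it. If
$x\in\h(i,j)$ and $E_1^iE_2^jx\ne0$, then $i$ and $j$ are the largest exponents
with $E_1^ix\ne0$ and $E_2^jx\ne0$, so they are determined by $x$. Thus each
basis vector contributes at most one nonzero vector to a spanning set of
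$\lime\h$. This is the first inequality.

2. Consider the maps
\[
E_1:\g_{\PP,0}\to\g_{\NN,0},\qquad E_2:\me_{\PP,\PP}\to\me_{\PP,\NN}.
\]
Their kernels are $\me_{\PP,0}$ and $\z_\g(\eb)_{\PP,\PP}$. The dimension of
the source exceeds that of the target by $\dim\h$ and by $\dim\me_{\PP,0}$,
respectively. This gives the other two inequalities, each being an equality
exactly when the corresponding map is onto.

3. If $\eb$ is wonderful, the two ends of \eqref{chain} are equal, so both maps
are onto. Now take the components of degrees $(1,0)$ and $(0,1)$ in their
targets.
\end{proof}

\begin{thm}\label{conj}
Wonderful pairs $\eb$ and $\eb'$ having a common characteristic $\hb$ are
conjugate under $H=Z_G(\hb)^o$.
\end{thm}

\begin{proof}
Suppose an algebraic group $A$ acts linearly on $V$ and
$\ah{\cdot}v=V=\ah{\cdot}v'$. Then the orbits of $v$ and $v'$ are open in $V$,
so they coincide.

By Proposition \ref{onto}, this applies to the group $H$ and the vectors
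$e_1,e_1'\in\g_{1,0}$. Replacing $\eb'$ with an $H$-conjugate, which is again
wonderful with characteristic $\hb$, we may assume that $e_1'=e_1$. The two
pairs now have the same $\me$. The stabilizer of $e_1$ in $H$ has Lie algebra
$\me_{0,0}$ and acts on $\me_{0,1}$. By Proposition \ref{onto} again, the same
remark applies to this group and the vectors $e_2,e_2'\in\me_{0,1}$.
\end{proof}

Theorems \ref{finite} and \ref{conj} together give the last assertion of the
main result.

\begin{cor}\label{wfin}
The wonderful pairs in $\g$ form finitely many $G$-orbits.\qed
\end{cor}

\begin{rem}
The proof yields an explicit bound. A maximal linearly independent subset of
$\Delta_1\cup\Delta_2$, with each root marked by $1$ or $2$, already determines
$\ce$ and the solution of \eqref{system}. So the number of orbits in
\ref{finite} and \ref{wfin} is at most
$\sum_{k=0}^{\rk\g}2^k\binom{|\Delta|}{k}$.
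\end{rem}

\section{Recognizing wonderful pairs}

\begin{prop}\label{test}
A nilpotent pair is wonderful if and only if
$\dim\z_\g(\eb)_{\PP,\PP}=\dim\h$.
\end{prop}

\begin{proof}
Necessity follows from \eqref{chain}. For sufficiency, choose a projection
$\pi:\g_{\PP,\PP}\to\z_\g(\eb)_{\PP,\PP}$ preserving the bi-grading and define
\[
\Phi:\h\to\z_\g(\eb)_{\PP,\PP},\qquad
\Phi(x)=\sum_{k,l\in\PP}\pi(E_1^kE_2^lx).
\]
For $x\ne0$, the set $I(x)=\{(k,l)\in\PP^2\mid E_1^kE_2^lx\ne0\}$ is finite and
non-empty (such sets are also used in \cite[2.13]{Pa}). If $(k,l)$ is maximal
in $I(x)$ for the coordinatewise order, then the nonzero vector $E_1^kE_2^lx$
lies in $\z_\g(\eb)$ and is therefore the $(k,l)$-component of $\Phi(x)$. Hence
$\Phi$ is injective and, by the assumption, bijective.

Take a nonzero $y\in\z_\g(\eb)_{i,j}$ with $i,j\in\PP$, and let
$x=\Phi^{-1}(y)$. By the above, $(i,j)$ is the only maximal element of $I(x)$.
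Thus $x\in\h(i,j)$ and $y=E_1^iE_2^jx\in\lime\h$.
\end{proof}

\begin{rem}
This test is implicit in \cite{Pa}. There it would follow from Lemma 2.1(2),
which asserts that $\dim\lime M=\dim M$ for every subspace $M\subset\h$, the
limit being defined by the same formula as for $\h$. We have given a separate
proof because this equality can fail. If $e_1,e_2\ne0$ and $x=h_1+h_2$, then
$E_ix=-e_i\ne0$ and $E_1E_2x=0$, so that $\lime\Bbbk x=0$.
\end{rem}

A nilpotent pair is called {\it even\/} if $\dim\z_\g(\eb)=\dim\h$, and
{\it principal\/} if $\dim\z_\g(\eb)=\rk\g$.

\begin{cor}[cf.\ {\cite[3.9]{Gi}}, {\cite[3.3]{Pa}}]
Even pairs and principal pairs are wonderful. In particular, they form finitely
many $G$-orbits.
\end{cor}

\begin{proof}
Since $\h$ contains a Cartan subalgebra, \eqref{chain} gives
\[
\rk\g\le\dim\h\le\dim\z_\g(\eb)_{\PP,\PP}\le\dim\z_\g(\eb).
\]
In both cases the middle inequality is an equality, and \ref{test} and
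\ref{wfin} apply.
\end{proof}

\end{document}
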